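# A direct proof of the Liu–Su–Sun formula for Rankin–Selberg integrals of principal series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Su and Sun proved that the local GL(n)×GL(1) Rankin–Selberg integral of a principal series equals an integral over the Rankin–Selberg subgroup, up to a gamma factor. Their proof rests on a generic uniqueness theorem for periods, which over archimedean fields they establish by Schwartz homology. We prove the formula directly for every vector, over every local field, and in the full range of parameters. We write a function of one variable as an average of dilated test functions and apply Tate's functional equation to each of them.

## 1. The theorem

### Notation

Let $k$ be a local field with normalized absolute value $|\cdot|$, and let $\psi$ be a nontrivial unitary character of $k$. Let $dx$ be the self-dual measure, and put
$$d^\times x=\frac{dx}{|x|},\qquad \langle x\rangle=\max(1,|x|),\qquad \widehat\phi(y)=\int_k\phi(x)\psi(-xy)\,dx .$$
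When $k$ is non-archimedean, "smooth" means locally constant.

Let $n\ge2$ and $G=\mathrm{GL}_n(k)$, with standard maximal compact subgroup $K$. Let $N$ be the upper triangular unipotent subgroup, and let $N'$ be its normal subgroup defined by $u_{12}=0$. Both carry the product measure in the matrix entries. Put
$$\psi_N(u)=\psi\Big(\sum_i u_{i,i+1}\Big),\qquad \mathrm u(x)=1+xE_{12},\qquad [a]=\operatorname{diag}(a,1,\dots,1).$$

Let $\sigma_1,\dots,\sigma_n$ be characters of $k^\times$, with $|\sigma_i|=|\cdot|^{\nu_i}$. The principal series $I(\sigma)$ consists of the smooth functions $f$ on $G$ such that
$$f(bg)=\prod_{i}\sigma_i(b_{ii})|b_{ii}|^{\,i-\frac{n+1}2}\cdot f(g)\qquad\text{for lower triangular } b .$$
The group $G$ acts by right translation. The space has its Fréchet topology if $k$ is archimedean, and the finest locally convex topology otherwise. Put $\|f\|_K=\max_K|f|$.

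The Whittaker functional $\lambda$ is defined as the unique continuous linear functional on $I(\sigma)$ such that
$$\lambda(uf)=\psi_N(u)\lambda(f)\quad(u\in N),\qquad \lambda(f)=\int_Nf(u)\psi_N(u)^{-1}du\quad\text{if } f|_N\text{ is Schwartz}. \tag{1}$$
This is the definition in [LSS]; see [W, Theorem 15.4.1]. The two integrals to be compared are
$$Z_s(f)=\int_{k^\times}\lambda([a]f)\,|a|^{s-\frac{n-1}2}\,d^\times a,$$
$$\Lambda_s(f)=\int_{k^\times}\int_{N'}f(\mathrm u(1)\,v\,[a])\,\psi_N(v)^{-1}|a|^{s-\frac{n-1}2}\,dv\,d^\times a .$$
The second is the integral of [LSS] over the Rankin–Selberg subgroup $R=\{v[a]: v\in N',\ a\in k^\times\}$.

The gamma factor is defined by Tate's functional equation [T]. With $\chi=\sigma_1|\cdot|^s$, it says that for every Schwartz function $\phi$ on $k$,
$$\int_k\phi(x)\chi(x)^{-1}dx=\gamma(s,\sigma_1,\psi)\int_{k^\times}\widehat\phi(y)\chi(y)\,d^\times y\qquad(0<\nu_1+\operatorname{Re}s<1). \tag{2}$$
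By Fourier inversion, this is the normalization of [LSS].

### Statement

**Theorem.** *Assume that*
$$\max(\nu_1,\nu_2)<\nu_3<\dots<\nu_n\qquad\text{and}\qquad \nu_1<\nu_2+1,$$
*the first condition being empty if $n=2$. Let $\Omega=\{s\in\mathbb C:-\nu_2<\operatorname{Re}s<1-\nu_1\}$.*

*(a) The integral $\Lambda_s(f)$ converges absolutely on $\Omega\times I(\sigma)$. It is jointly continuous, holomorphic in $s$, and linear in $f$.*

*(b) For every $f\in I(\sigma)$, the integral $Z_s(f)$ converges absolutely for $\operatorname{Re}s>\max(-\nu_1,-\nu_2)$. It continues meromorphically to $\Omega$, and*
$$\Lambda_s(f)=\gamma(s,\sigma_1,\psi)\,Z_s(f)\qquad(s\in\Omega).$$

As in [LSS], the right side is a product of meromorphic functions, and the singularities of the product in $\Omega$ are removable.

### Previous work and what is new

Part (a) is Theorem 1.2 of Liu, Su and Sun [LSS]. The identity in (b) is their main result, Theorem 1.4. They verify it by Tate's functional equation for Schwartz sections on the open $R$-orbit of the flag variety. To reach all $f$, they use the fact that the relevant space of $R$-equivariant functionals is one-dimensional for all but countably many $s$. For non-archimedean $k$, they quote this from [JPSS]. For archimedean $k$, they classify the $R$-orbits, study the stabilizers on symmetric powers of conormal spaces, and apply the Schwartz homology of [CS].

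Li, Liu, Su and Sun [LLSS] proved analogous formulas for GL(n)×GL(n) and GL(n)×GL(n−1) by induction with Godement sections. Their result overlaps the theorem above only for $n=2$. Their method has since been applied to Jacquet–Shalika integrals [JLST]. For general $n$, I know of no earlier proof other than that of [LSS].

The new contribution is the proof.

- It needs no uniqueness theorem for $R$-periods, and hence no orbit classification or homology. That auxiliary theorem of [LSS] is neither used nor reproved.
- Beyond elementary analysis and the Iwasawa decomposition, its only inputs are (1) and (2). Both are already needed to state the theorem.
- It proves all the convergence it uses. It does not quote the Gindikin–Karpelevich formula or the analytic theory of Rankin–Selberg integrals, and it keeps $\sigma$ fixed throughout.

The idea of applying Tate's equation in the entry $u_{12}$, and the unfolding (5) below, come from [LSS]. Viewing a Whittaker function as a Fourier transform is classical for GL(2) [G]. The decomposition in §3 is a continuous form of the usual dyadic decomposition of a symbol [S, Chapter VI]. Related Fourier–Mellin identities for distributions on $\mathbb R$ appear in [MS].

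## 2. Reduction to one variable

Put $\delta=\nu_1-\nu_2<1$ and $\tau=\nu_1+\operatorname{Re}s$. Then $|\chi|=|\cdot|^\tau$, and $\Omega$ is the strip $\delta<\tau<1$. Define
$$F_f(x)=\int_{N'}f(v\,\mathrm u(x))\,\psi_N(v)^{-1}dv\qquad(x\in k).$$

**Lemma 1.** *This integral converges absolutely. There is a constant $C$, independent of $f$ and $x$, such that*
$$|F_f(x)|\le\int_{N'}|f(v\,\mathrm u(x))|\,dv\le C\,\|f\|_K\,\langle x\rangle^{\delta-1}. \tag{3}$$

*Proof.* We integrate one column at a time, in the classical manner of Gelfand and Naimark.

On coordinate spaces over $k$, let $\|\cdot\|$ be the maximum norm, the Euclidean norm, or the square of the Hermitian norm, according as $k$ is non-archimedean, real, or complex. For $g\in\mathrm{GL}_m(k)$ with rows $g_1,\dots,g_m$, put
$$\Delta_i(g)=\|g_1\wedge\dots\wedge g_i\|,\qquad \Phi_m(g)=\prod_{i<m}\Delta_i(g)^{\nu_i-\nu_{i+1}-1}.$$
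For $b$ lower triangular and $\kappa$ in the maximal compact subgroup, we have $\Delta_i(bg\kappa)=|b_{11}\cdots b_{ii}|\,\Delta_i(g)$. The Iwasawa decomposition therefore gives $|f|\le\|f\|_K\Phi_n$ on $N$.

Let $3\le m\le n$. Let $g\in\mathrm{GL}_{m-1}(k)$ be upper unipotent, with Iwasawa decomposition $g=b\kappa$. Since $|\det b|=1$, the substitution $y=bz$ preserves the measure on $k^{m-1}$. We have
$$\begin{pmatrix}g&y\\0&1\end{pmatrix}=\begin{pmatrix}b&0\\0&1\end{pmatrix}\begin{pmatrix}1&z\\0&1\end{pmatrix}\begin{pmatrix}\kappa&0\\0&1\end{pmatrix}.$$
For $i<m$, the value of $\Delta_i$ on this matrix is $\Delta_i(g)\,\|(1,z_1,\dots,z_i)\|$. The last factor is comparable to $r_i=\max(1,|z_1|,\dots,|z_i|)$. Since $\Delta_{m-1}(g)=1$, we obtain
$$\int_{k^{m-1}}\Phi_m\begin{pmatrix}g&y\\0&1\end{pmatrix}dy\le C_m\,\Phi_{m-1}(g)\int_{k^{m-1}}\prod_{i<m}r_i^{\nu_i-\nu_{i+1}-1}\,dz .$$

The last integral is finite. Indeed, for $e>0$ and $r\in|k^\times|$, scaling gives $\int_k\max(r,|z|)^{-1-e}dz=c_e r^{-e}$ with $c_e<\infty$. Apply this to $z_{m-1},\dots,z_1$ in turn. At the variable $z_i$ the exponent is $e=\nu_m-\nu_i>0$.

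Finally, $v\,\mathrm u(x)$ is the matrix $v$ with its $(1,2)$ entry replaced by $x$. Integrating out columns $n,\dots,3$ bounds the integral in (3) by a constant times $\|f\|_K\|(1,x)\|^{\delta-1}$. ∎

Conjugation by $\mathrm u(x)$ preserves $N'$, its measure, and $\psi_N|_{N'}$. Conjugation by $[c]$ preserves $N'$ and $\psi_N|_{N'}$, and has Jacobian $|c|^{n-2}$. Also $\mathrm u(x)[c]=[c]\mathrm u(x/c)$. Hence
$$\begin{aligned}
F_{vf}(x)&=\psi_N(v)F_f(x)&&(v\in N'),\\
F_{\mathrm u(c)f}(x)&=F_f(x+c)&&(c\in k),\\
F_{[c]f}(x)&=\sigma_1(c)|c|^{\frac{n-3}2}F_f(x/c)&&(c\in k^\times).
\end{aligned}\tag{4}$$
By (3), the functional $f\mapsto F_f(0)$ is continuous. So $F_f(x)=F_{\mathrm u(x)f}(0)$ is smooth in $x$.

*Proof of (a).* Conjugate $v$ by $\mathrm u(1)$, apply (4), and put $x=1/a$:
$$\Lambda_s(f)=\int_{k^\times}F_{[a]f}(1)\,|a|^{s-\frac{n-1}2}d^\times a=\int_kF_f(x)\chi(x)^{-1}dx. \tag{5}$$
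By the same substitutions and (3), the integral of the absolute value of the original integrand is at most
$$C\|f\|_K\int_k\langle x\rangle^{\delta-1}|x|^{-\tau}dx .$$
This converges locally uniformly for $\delta<\tau<1$. Thus $\Lambda_s(f)$ converges absolutely and is holomorphic in $s$. It is linear in $f$, and bounded by a constant times $\|f\|_K$ locally uniformly in $s$. Hence it is jointly continuous. ∎

## 3. The Whittaker function is the Fourier transform of $F_f$

The function $F_f$ need not be Schwartz, and for $\delta\ge0$ it need not be integrable. We therefore cut it into test functions. Fix $\eta\in C_c^\infty(k^\times)$ with $\int\eta\,d^\times x=1$, and put
$$\phi_t(x)=\eta(x)F_f(tx)\qquad(t\in k).$$
Each $\phi_t$ lies in $C_c^\infty(k^\times)$. Integrating first in $t$, we get
$$\int_k\int_k\phi_t(x)\,h(tx)\,dx\,dt=\int_kF_f(x)h(x)\,dx\qquad\text{whenever }F_fh\in L^1(k). \tag{6}$$

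**Lemma 2.** *For each $f$ there is a constant $p(f)$ such that*
$$|\widehat{\phi_t}(y)|\le p(f)\,\langle t\rangle^{\delta-1}\langle y\rangle^{-2}\qquad(t,y\in k). \tag{7}$$
*If $k$ is archimedean, $p$ may be taken to be a continuous seminorm.*

*Proof.* By (4), we have $\phi_t(x)=F_{f_x}(t)$, where
$$f_x=\eta(x)\sigma_1(x)|x|^{\frac{n-3}2}\,[x]^{-1}f .$$
The map $x\mapsto f_x\in I(\sigma)$ is smooth, compactly supported, and independent of $t$.

If $k$ is non-archimedean, $f_x$ is a finite sum $\sum_j\mathbf 1_{U_j}(x)f_j$ with each $U_j$ compact open. Then $\widehat{\phi_t}(y)=\sum_j\widehat{\mathbf 1_{U_j}}(y)F_{f_j}(t)$, and (3) gives (7).

If $k$ is archimedean, let $D$ be a constant coefficient differential operator in $x$. By (3),
$$|D\phi_t(x)|\le C\langle t\rangle^{\delta-1}\max_x\|Df_x\|_K ,$$
and the maximum is a continuous seminorm of $f$. All $\phi_t$ are supported in $\operatorname{supp}\eta$, so integration by parts gives (7). ∎

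Define
$$H_f(a)=\int_k\widehat{\phi_t}(at)\,dt\qquad(a\in k^\times).$$
By (7) and $\delta<1$, this integral converges absolutely, is continuous in $a$, and is $O(p(f)|a|^{-1})$. In particular, $f\mapsto H_f(a)$ is a continuous linear functional. (For non-archimedean $k$, continuity is automatic.)

**Lemma 3.** *For all $f\in I(\sigma)$ and $a\in k^\times$,*
$$\lambda([a]f)=\sigma_1(a)|a|^{\frac{n-1}2}H_f(a).$$
*Moreover, $H_f(a)$ decreases faster than any power of $|a|$ as $|a|\to\infty$.*

*Proof.* Let $\xi\in C_c^\infty(k^\times)$. The function $F_f$ is bounded, so (6) applies with $h=\widehat\xi$. Together with Fubini's theorem, justified by (7), it gives
$$\int_kH_f(a)\xi(a)\,da=\int_k\int_k\phi_t(x)\,\widehat\xi(tx)\,dx\,dt=\int_kF_f(x)\widehat\xi(x)\,dx .$$
Thus the continuous function $H_f$ is the restriction to $k^\times$ of the distributional Fourier transform of $F_f$. Taking Fourier transforms in (4), we get
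$$\begin{aligned}
H_{vf}(a)&=\psi_N(v)H_f(a),\\
H_{\mathrm u(c)f}(a)&=\psi(ac)H_f(a),\\
H_{[c]f}(a)&=\sigma_1(c)|c|^{\frac{n-1}2}H_f(ca).
\end{aligned}\tag{8}$$

By the first two rules, $f\mapsto H_f(1)$ transforms under $N$ by $\psi_N$. If $f|_N$ is Schwartz, then $F_f\in L^1(k)$, and (6) with $h=\psi^{-1}$ gives
$$H_f(1)=\int_kF_f(x)\psi(-x)\,dx=\int_Nf(u)\psi_N(u)^{-1}du .$$
So this functional has the defining properties (1), and $\lambda(f)=H_f(1)$. The third rule in (8) now gives the stated formula.

The decay follows from the second rule. If $k$ is non-archimedean, $\mathrm u(c)$ fixes $f$ for all small $c$, so $H_f(a)=0$ for large $|a|$. If $k$ is archimedean, differentiate the rule repeatedly at $c=0$. For every polynomial $P$ on the real vector space $k$, this gives $PH_f=H_{f'}$ for some $f'\in I(\sigma)$. Hence $PH_f$ is bounded on $|a|\ge1$. ∎

## 4. Proof of (b)

By Lemma 3,
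$$Z_s(f)=\int_{k^\times}H_f(a)\chi(a)\,d^\times a=\int_{k^\times}\int_k\widehat{\phi_t}(at)\,\chi(a)\,dt\,d^\times a .$$
First let $s$ lie in the nonempty strip $\max(0,\delta)<\tau<1$. By (7) and the substitution $y=at$, the double integral of absolute values is at most
$$p(f)\int_k\langle t\rangle^{\delta-1}|t|^{-\tau}dt\;\int_{k^\times}\langle y\rangle^{-2}|y|^{\tau}d^\times y<\infty .$$
We may therefore exchange the integrals. Apply Tate's equation (2) to each $\phi_t$, then (6) with $h=\chi^{-1}$, and finally (5):
$$\begin{aligned}
\gamma(s,\sigma_1,\psi)\,Z_s(f)&=\int_k\chi(t)^{-1}\Big(\gamma(s,\sigma_1,\psi)\int_{k^\times}\widehat{\phi_t}(y)\chi(y)\,d^\times y\Big)dt\\
&=\int_k\int_k\phi_t(x)\,\chi(tx)^{-1}dx\,dt\\
&=\int_kF_f(x)\chi(x)^{-1}dx\\
&=\Lambda_s(f).
\end{aligned}$$

The integral $Z_s(f)$ converges absolutely in this strip, and $H_f$ decreases rapidly at infinity. So $Z_s(f)$ converges absolutely and is holomorphic on the whole half-plane $\tau>\max(0,\delta)$, that is, for $\operatorname{Re}s>\max(-\nu_1,-\nu_2)$.

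This half-plane meets $\Omega$ exactly in the strip just treated. By (a), the function $\Lambda_s(f)/\gamma(s,\sigma_1,\psi)$ is meromorphic on $\Omega$, so it is the meromorphic continuation of $Z_s(f)$ there. The identity therefore holds throughout $\Omega$. ∎

## References

[CS] Y. Chen and B. Sun, *Schwartz homologies of representations of almost linear Nash groups*, J. Funct. Anal. 280 (2021).

[G] R. Godement, *Notes on Jacquet–Langlands' theory*, Institute for Advanced Study, 1970.

[JLST] D. Jiang, D. Liu, B. Sun and F. Tian, *Local Jacquet–Shalika integrals and modifying factors*, arXiv:2609.05220.

[JPSS] H. Jacquet, I. Piatetski-Shapiro and J. Shalika, *Rankin–Selberg convolutions*, Amer. J. Math. 105 (1983), 367–464.

[LLSS] J.-S. Li, D. Liu, F. Su and B. Sun, *Rankin–Selberg convolutions for GL(n)×GL(n) and GL(n)×GL(n−1) for principal series representations*, Sci. China Math. 66 (2023), 2203–2218.

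[LSS] D. Liu, F. Su and B. Sun, *Rankin–Selberg integrals for principal series representations of GL(n)*, Forum Math. 33 (2021), 1549–1559.

[MS] S. D. Miller and W. Schmid, *Distributions and analytic continuation of Dirichlet series*, arXiv:math/0403030.

[S] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[T] J. Tate, *Fourier analysis in number fields and Hecke's zeta-functions*, in *Algebraic Number Theory* (J. W. S. Cassels and A. Fröhlich, eds.), 1967, 305–347.

[W] N. Wallach, *Real Reductive Groups II*, Academic Press, 1992.
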